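\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4,enumitem,indentfirst}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}[prop]{Fact}
\newtheorem{lemma}[prop]{Lemma}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\CG}{\operatorname{CG}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\Lo}{\operatorname{Lo}}
\newcommand{\Bru}{\operatorname{Bru}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\Neg}{\operatorname{Neg}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\iti}{\operatorname{iti}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bH}{\mathbf{H}}
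\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Word}{\mathbf{W}}
\newcommand{\Ideal}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title{Cutting and regluing \\ nondegenerate spherical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The itinerary of a nondegenerate curve on the $n$-sphere is the word that
lists the non open Bruhat cells met by its Frenet frame. Goulart and Saldanha
proved that the curves with a given itinerary form a contractible, globally
collared submanifold, and that the space of all curves is weakly homotopy
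equivalent to a CW complex with one cell for each word. We give a short proof
of both theorems. A group of triangular matrices preserves itineraries and acts
simply transitively on the union of the open cells, so pieces of curves can be
chosen independently and then glued in exactly one way. Each stratum is
therefore a retract of a product of contractible spaces of arcs with a free
endpoint. Its collar is read off from a single Hilbert chart containing it.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Fix $n\ge 2$. A curve $\gamma:[0,1]\to\Ss^n$ of class $C^n$ is
\emph{nondegenerate}, or \emph{locally convex}, if
$\det(\gamma,\gamma',\ldots,\gamma^{(n)})$ is everywhere positive.
Orthonormalizing these vectors gives the Frenet frame
$\Gamma:[0,1]\to\SO_{n+1}$, which satisfies
\begin{equation}
\label{eq:frenet}
\Gamma^{-1}\Gamma'=\sum_{i=1}^n\kappa_i\fa_i,\qquad \kappa_i>0,\qquad
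\fa_i=\fl_i-\fl_i^\top,\qquad \fl_i=e_{i+1}e_i^\top .
\end{equation}
Goulart and Saldanha \cite{GS} described spaces of such curves by a
stratification and a dual cell complex. Our aim is to reprove their two main
theorems by a much shorter route.

We work in the space for which those theorems are stated
\cite[Appendix~B]{GS}. An \emph{arc} is an absolutely continuous map
$\Gamma:[0,1]\to\SO_{n+1}$ satisfying \eqref{eq:frenet} almost everywhere,
with all $\kappa_i$ and $1/\kappa_i$ in $L^2$. Its \emph{control} is
\[ \xi=(\kappa_i-1/\kappa_i)_{1\le i\le n}\in\bH=L^2([0,1],\RR^n). \]
The map $\Gamma\mapsto(\Gamma(0),\xi)$ identifies the set $\cC$ of arcs with
the metric space $\SO_{n+1}\times\bH$. Let $\cL_n\subset\cC$ consist of the
arcs that start at $I$ and end at a diagonal matrix. The lift of such an arc to
$\Spin_{n+1}$, starting at $1$, ends in the finite group $\CG_{n+1}$ that
covers the diagonal matrices. This splits $\cL_n$ into open and closed subsets
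$\cL_n(q)$, $q\in\CG_{n+1}$.

For $\rho\in S_{n+1}$, let $\inv(\rho)$ be its number of inversions and
$P_\rho$ its permutation matrix, with the convention
$P_{\rho\sigma}=P_\rho P_\sigma$. Let $\Up$ be the group of invertible upper
triangular matrices and set $\Bru_\rho=\SO_{n+1}\cap(\Up P_\rho\Up)$. If $\eta$
is the longest permutation, then $\Bru_\eta$ is open and dense. A
\emph{singular time} of $\Gamma\in\cL_n$ is a $t\in(0,1)$ with
$\Gamma(t)\notin\Bru_\eta$. We shall see that there are finitely many, say
$t_1<\cdots<t_\ell$. The \emph{itinerary} of $\Gamma$ is
\[ \iti(\Gamma)=(\sigma_1,\ldots,\sigma_\ell),\qquad
\Gamma(t_j)\in\Bru_{\eta\sigma_j}. \]
It lies in the set $\Word_n$ of finite words in $S_{n+1}\smallsetminus\{e\}$.
For $w=(\sigma_1,\ldots,\sigma_\ell)$, put
\[ \cL_n[w]=\iti^{-1}(w),\qquad \dim(w)=\sum_{j=1}^\ell(\inv(\sigma_j)-1). \]

Let $\BB^d\subset\DD^d\subset\RR^d$ be the open and closed unit balls. A
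\emph{tubular neighborhood} of a subset $S$ of a manifold is a homeomorphism
$\psi$ from $S\times\BB^d$ onto an open set, with $\psi(p,0)=p$. A submanifold
that has one is \emph{globally collared of codimension $d$}.

\begin{theo}
\label{theo:strata}
Let $w\in\Word_n$. The set $\cL_n[w]$ is nonempty and contractible, and so lies
in $\cL_n(q_w)$ for exactly one $q_w\in\CG_{n+1}$. It is a globally collared
topological submanifold of $\cL_n(q_w)$ of codimension $\dim(w)$.
\end{theo}

\begin{theo}
\label{theo:CW}
There are a CW complex $\cD_n$, whose cells $i_w:\DD^{\dim(w)}\to\cD_n$ are in
bijection with the words $w\in\Word_n$, and a homotopy equivalence
$c:\cD_n\to\cL_n$.
\end{theo}

These are Theorems 1 and 2 of \cite{GS}; the compatible maps in the second are
$c_w=c\circ i_w$. That paper also explains in what sense $\cD_n$ is dual to the
stratification, and we recover this as well. Write $v\preceq w$ if
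$\cL_n[w]\subseteq\overline{\cL_n[v]}$. A set $\Ideal$ of words is a
\emph{lower set} if $v\preceq w\in\Ideal$ implies $v\in\Ideal$. We write
$\cL_n[\Ideal]$ for the union of the corresponding strata.

\begin{theo}
\label{theo:dual}
The relation $\preceq$ is a partial order, and $\cD_n$ and $c$ can be chosen
with the following properties.
\begin{enumerate}
\item For $|x|\le\frac12$ we have $c_w(x)=\psi(\Gamma_w,x)$, where $\psi$ is a
tubular neighborhood of $\cL_n[w]$ and $\Gamma_w\in\cL_n[w]$. For all $x\ne0$
we have $\iti(c_w(x))\prec w$.
\item The cells labeled by a lower set $\Ideal$ form a subcomplex
$\cD_n[\Ideal]$, and $c:\cD_n[\Ideal]\to\cL_n[\Ideal]$ is a weak homotopy
equivalence.
\end{enumerate}
\end{theo}

The subject begins with Little \cite{Little}, who found the connected
components of the space of closed nondegenerate curves on $\Ss^2$. B.~Shapiro
and M.~Shapiro \cite{ShSh} studied the components in higher dimensions,
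Saldanha and B.~Shapiro \cite{SaSh} reduced arbitrary boundary conditions to
finitely many, and Saldanha \cite{Sa} found the homotopy types for $n=2$. The
material of \cite{GS} was later revised and extended in \cite{GS0,GS1,GS2}, and
then used to settle the case $n=3$ \cite{AGS}. These contain the only proofs of
the theorems above that we know of.

In \cite{GS} and \cite{GS1}, a stratum is contracted by first recording the
points $\Gamma(t_j)$. One must then decide which points of one cell can be
joined to a given point of the next. This leads to the \emph{accessibility
sets}, which are parametrized by induction on reduced words, first in the
triangular group and then in the spin group. We avoid that question by cutting
curves \emph{between} their singular times. At such a cut, any two pieces can be
made to fit by a unique triangular projective transformation, and this does not
change itineraries. The pieces thus become independent of one another, and a
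piece with a free endpoint can simply be shortened. For the collar, we give the
space of arcs a chart in which both endpoints are coordinates. The complex is
then built with the gluing theorem for weak equivalences, with no transversality
argument.

Several ingredients are not new. Projective transformations, and their use to
move an endpoint, appear in \cite{SaSh,Sa,GS}. From \cite{GS} we take triangular
coordinates, the monotone transversal coordinate, the well ordering of words
with the induction along it, and the diagonal rescaling of
Section~\ref{sect:poset}. The positivity in Lemma~\ref{lemma:positive} is
classical \cite{Loewner}, and its consequences stated there are also in
\cite{GS}. A finite dimensional form of the cell attachment step is in
\cite[Section~14]{AS}. We prove what we need of all this. The results we quote
are the Bruhat decomposition (Fact~\ref{fact:bruhat}) and general theorems of
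homotopy theory, stated in Section~\ref{sect:complex}.

Section~\ref{sect:bruhat} fixes notation, and Section~\ref{sect:singular}
describes curves near a singular time. Theorem~\ref{theo:strata} is proved in
Sections~\ref{sect:contract} and~\ref{sect:collar}, and Theorem~\ref{theo:CW} in
Section~\ref{sect:complex}. Section~\ref{sect:poset} is needed only for
Theorem~\ref{theo:dual}.

\section{Bruhat cells and arcs}
\label{sect:bruhat}

We drop the subscript $n+1$ from matrix groups. Let $\Up^+$ and $\Up^1$ be the
subgroups of $\Up$ with positive and with unit diagonal, and let $\Lo^1$ be the
transpose of $\Up^1$. Let $\Up^\pm\subset\Up$ consist of the matrices of
determinant $1$ with diagonal entries $\pm1$. For $M\in\GL^+$, let
$\bQ(M)\in\SO$ be defined by $M\in\bQ(M)\Up^+$. The group $\GL^+$ acts on $\SO$
by the \emph{projective transformations} $g\cdot z=\bQ(gz)$, and $\Up^\pm$
preserves every $\Bru_\rho$. The letter $P$ denotes a signed permutation matrix
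in $\SO$; we say that it lies \emph{over} its underlying permutation.

The following is the Schubert decomposition of the flag manifold (see
\cite[Chapter~10]{Fulton}), lifted to its finite cover $\SO$.

\begin{fact}
\label{fact:bruhat}
The group $\SO$ is the disjoint union of the cells $\Bru_P=\Up^1\cdot P$, and
$\Bru_\rho$ is the union of those with $P$ over $\rho$. Such a cell has
dimension $\inv(\rho)$, and the rest of its closure lies in cells of smaller
dimension. A matrix lies in $\Bru_\eta$ if and only if all its southwest minors
are nonzero. The map $L\mapsto\bQ(PL)$ is a diffeomorphism from $\Lo^1$ onto an
open set $\cU_P\subset\SO$, and takes $\Lo^1\cap(P^{-1}\Up^1P)$ onto $\Bru_P$.
\end{fact}

We use the entries $L_{ik}$, $i>k$, as coordinates on $\cU_P$. Call $L_{ik}$
\emph{transversal} if $Pe_ie_k^\top P^{-1}$ is lower triangular. Then $\Bru_P$
is the common zero set of the transversal coordinates. If $P$ lies over
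$\eta\sigma$, there are $\inv(\sigma)$ of them. For $\sigma=e$ this gives
$\Bru_P=\cU_P$. For $\sigma\ne e$, some $L_{i+1,i}$ is transversal, because only
$\eta$ reverses all adjacent pairs.

For each $\rho$, fix a signed permutation matrix $\dot\rho\in\SO$ over $\rho$,
with $\dot e=I$.

\begin{lemma}
\label{lemma:cells}
\begin{enumerate}
\item Every cell other than $\Bru_P$ that meets $\cU_P$ has larger dimension
than $\Bru_P$.
\item There are continuous maps $h:\Bru_\rho\to\Up^\pm$ with
$h(z)\cdot\dot\rho=z$ and $h(I)=I$. The action of $\Up^\pm$ on $\Bru_\eta$ is
simply transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s>0$, the positive diagonal matrix
\begin{equation}
\label{eq:delta}
\delta_{P,s}=P\diag(s,s^2,\ldots,s^{n+1})P^{-1}
\end{equation}
preserves every cell and acts on $\cU_P$ by $L_{ik}\mapsto s^{i-k}L_{ik}$.
Letting $s\to0$, we see that $P$ is in the closure of every cell that meets
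$\cU_P$. This gives (i). For (ii), write $z=\bQ(PL)\in\Bru_P$ and set
$h(z)=(PLP^{-1})(P\dot\rho^{-1})$. If $\rho=\eta$, then $L$ ranges over all of
$\Lo^1$, so $h$ is a bijection onto $\Up^\pm$.
\end{proof}

We regard the restriction of an arc to a compact interval as an arc, by affine
reparametrization. Let
\[ \Delta_\ell=\{(t_1,\ldots,t_\ell)\mid 0<t_1<\cdots<t_\ell<1\}; \]
we always put $t_0=0$ and $t_{\ell+1}=1$.

\begin{lemma}
\label{lemma:arcs}
\begin{enumerate}
\item Convergence in $\cC$ implies uniform convergence.
\item Projective transformations define a continuous action of $\GL^+$ on $\cC$.
\item The map $(\Gamma,t)\mapsto(t,(\Gamma|_{[t_j,t_{j+1}]})_j)$ is a
homeomorphism from $\cC\times\Delta_\ell$ onto the subspace of
$\Delta_\ell\times\cC^{\ell+1}$ where each arc ends at the start of the next.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\kappa_i^{\pm1}=(\sqrt{\xi_i^2+4}\pm\xi_i)/2$ are Lipschitz functions of
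$\xi_i$, convergence of controls is the same as $L^2$ convergence of all
$\kappa_i$ and $1/\kappa_i$. Write $\Lambda=\Gamma^{-1}\Gamma'$. Item (i)
follows by integrating
$(\Gamma\tilde\Gamma^{-1})'=\Gamma(\Lambda-\tilde\Lambda)\tilde\Gamma^{-1}$.
Item (iii) holds because translations, dilations and truncations to intervals
act on $L^2(\RR)$ continuously, jointly with their parameters.

For (ii), let $M=g\Gamma R^{-1}$, where $g\in\GL^+$ and $R:[0,1]\to\Up^+$ is
absolutely continuous. The strictly lower triangular part of
$M^{-1}M'=R\Lambda R^{-1}-R'R^{-1}$ is
\begin{equation}
\label{eq:gauge}
\sum_i\beta_i\fl_i,\qquad \beta_i=\frac{R_{i+1,i+1}}{R_{ii}}\,\kappa_i .
\end{equation}
For $M=g\cdot\Gamma$ the matrix $M^{-1}M'$ is skew, and so equals
$\sum_i\beta_i\fa_i$. By (i), the positive factors $R_{i+1,i+1}/R_{ii}$ depend
continuously on $(g,\Gamma)$ in the uniform norm.
\end{proof}

\section{Singular times}
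\label{sect:singular}

A \emph{move} on a subset of $\{1,\ldots,n+1\}$ replaces an element $i$ by
$i+1$, provided $i+1$ is not already present. Write $\bi\ge\bj$ if $\bi$ is
obtained from $\bj$ by moves. Their number is then $r=\sum\bi-\sum\bj$. Let
$\Pos$ be the set of $L\in\Lo^1$ whose minor with rows $\bi$ and columns $\bj$
is positive whenever $\bi\ge\bj$. Define $\Neg$ likewise, with sign $(-1)^r$.

Every $k$-element set satisfies $\bi\ge\{1,\ldots,k\}$. The southwest minors of
$PM$ are, up to sign, minors of $M$ with columns $\{1,\ldots,k\}$. Hence
\begin{equation}
\label{eq:open}
M\in\Pos\cup\Neg\quad\Longrightarrow\quad \bQ(PM)\in\Bru_\eta
\quad\text{for every } P.
\end{equation}

\begin{lemma}
\label{lemma:positive}
Let $\Gamma(t)=\bQ(PL(t))$ be an arc in $\cU_P$, and let $s\ne t$.
\begin{enumerate}
\item Each coordinate $L_{i+1,i}$ is strictly increasing.
\item The matrix $L(s)^{-1}L(t)$ lies in $\Pos$ if $t>s$ and in $\Neg$ if $t<s$.
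\item We have $\Gamma(s)^{-1}\Gamma(t)\in\Bru_\eta$.
\item If $\Gamma(s)\in\Bru_P$, then $\Gamma(t)\in\Bru_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L=P^{-1}\Gamma R^{-1}$ with $R$ in $\Up^+$. By \eqref{eq:gauge},
$L'=L\sum_i\beta_i\fl_i$ with $\beta_i>0$. In particular $L_{i+1,i}'=\beta_i$,
which gives (i).

Put $M(t)=L(s)^{-1}L(t)$. As a derivation of the $k$-th exterior power, $\fl_i$
performs the move $i\to i+1$ on each basis vector $e_{\bj}$, or kills it if the
move is impossible. Solve $M'=M\sum_i\beta_i\fl_i$ in that exterior power by
iterated integrals. For $t>s$, the $(\bi,\bj)$ minor of $M(t)$ is a sum of terms
\[ \int_{s<\tau_1<\cdots<\tau_r<t}\beta_{i_1}(\tau_1)\cdots\beta_{i_r}(\tau_r)
\,d\tau>0, \]
one for each sequence of moves from $\bj$ to $\bi$. For $t<s$, each of the $r$
integrations is reversed. This proves (ii).

Item (iii) follows from \eqref{eq:open} with $P=I$, since
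$\Gamma(s)^{-1}\Gamma(t)=R(s)^{-1}M(t)R(t)$. In (iv) we have $PL(s)=uP$ with
$u\in\Up^1$. Thus $\Gamma(t)=u\cdot\bQ(PM(t))$, and \eqref{eq:open} applies
again.
\end{proof}

By (iv), the compact set of $t\in[0,1]$ with $\Gamma(t)\notin\Bru_\eta$ is
discrete, hence finite. So itineraries are well defined.

Let $m=\inv(\eta)$. For a word $w$, let $\nu(w)=(\nu_m,\ldots,\nu_1)\in\NN^m$,
where $\nu_k$ counts the letters with $k$ inversions. We give $\NN^m$ the
lexicographic order, which is a well ordering.

\begin{lemma}
\label{lemma:local}
Let $\Gamma\in\cL_n[w]$ have singular times $t_1<\cdots<t_\ell$. For
$0\le j\le\ell+1$, define $P_j$ by $\Gamma(t_j)\in\Bru_{P_j}$. Choose disjoint
compact intervals $J_j$, neighborhoods of $t_j$ in $[0,1]$, with
$\Gamma[J_j]\subset\cU_{P_j}$. Every $\tilde\Gamma\in\cL_n$ close enough to
$\Gamma$ satisfies $\tilde\Gamma[J_j]\subset\cU_{P_j}$, has all its singular
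times in $J_1\cup\cdots\cup J_\ell$, and falls under one of two cases.
\begin{enumerate}
\item Each $\tilde\Gamma|_{J_j}$ meets $\Bru_{P_j}$. Then $\tilde\Gamma$ has
exactly one singular time in each of $J_1,\ldots,J_\ell$, and
$\iti(\tilde\Gamma)=w$.
\item Some $\tilde\Gamma|_{J_j}$ misses $\Bru_{P_j}$. Then
$\nu(\iti(\tilde\Gamma))<\nu(w)$.
\end{enumerate}
In particular, on $\cL_n[w]$ the times $t_j$ are continuous and the matrices
$P_j$ are locally constant.
\end{lemma}

\begin{proof}
A curve $\tilde\Gamma$ uniformly close to $\Gamma$ has the same endpoints, maps
$J_j$ into $\cU_{P_j}$, and maps the rest of $[0,1]$ into $\Bru_\eta$. By
Lemma~\ref{lemma:positive}(iv), it has no singular times in $J_0$ or
$J_{\ell+1}$. Let $1\le j\le\ell$. If $\tilde\Gamma|_{J_j}$ meets $\Bru_{P_j}$,
then by the same lemma it contributes the single letter $\sigma_j$. Otherwise,
by Lemma~\ref{lemma:cells}(i), it contributes only letters with fewer inversions
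than $\sigma_j$. Replacing a letter by any number of such letters decreases
$\nu$. The last claim follows because the $J_j$ can be arbitrarily short.
\end{proof}

\section{Contractibility of the strata}
\label{sect:contract}

For $\rho\in S_{n+1}$, consider two spaces of arcs with a free endpoint:
\begin{align*}
A^+_\rho&=\{\Gamma\in\cC\mid\Gamma(0)=\dot\rho,\
\Gamma(t)\in\Bru_\eta\text{ for }t>0\},\\
A^-_\rho&=\{\Gamma\in\cC\mid\Gamma(1)=\dot\rho,\
\Gamma(t)\in\Bru_\eta\text{ for }t<1\}.
\end{align*}

\begin{lemma}
\label{lemma:free}
The spaces $A^+_\rho$ and $A^-_\rho$ are nonempty and contractible.
\end{lemma}

\begin{proof}
Identify the arcs starting at $\dot\rho$ with their controls. The length
$\lambda=\sum_i\int_0^1\kappa_i$ is a convex function on $\bH$, because
$\kappa_i$ is a convex function of $\xi_i$. For small $\epsilon>0$, all arcs of
length at most $\epsilon$ stay in $\cU_{\dot\rho}$. By
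Lemma~\ref{lemma:positive}(iv), the nonempty convex set
$K=\{\lambda\le\epsilon\}$ is then contained in $A^+_\rho$.

If $\Gamma\in A^+_\rho$ and $0<s\le1$, then $\Gamma|_{[0,s]}$ lies in $A^+_\rho$
and has length at most $\sqrt s\,\sum_i\|\kappa_i\|_2$. Decrease $s$ linearly
from $1$ to
\[ s(\Gamma)=\min\Big\{1,\ \epsilon^2\Big(\sum_i\|\kappa_i\|_2\Big)^{-2}\Big\}. \]
This deforms the identity of $A^+_\rho$ to a map into $K$, which is
null-homotopic. For $A^-_\rho$, restrict to $[1-s,1]$ instead.
\end{proof}

\begin{prop}
\label{prop:contract}
Each $\cL_n[w]$ is nonempty and contractible.
\end{prop}

\begin{proof}
Let $w=(\sigma_1,\ldots,\sigma_\ell)$. Put $\rho_j=\eta\sigma_j$ for
$1\le j\le\ell$, and $\rho_0=\rho_{\ell+1}=e$. It suffices to show that
$\cL_n[w]$ is a retract of the nonempty contractible space
\[ \cY=\Delta_\ell\times\prod_{j=0}^{\ell}
\big(A^+_{\rho_j}\times A^-_{\rho_{j+1}}\big). \]
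For $t\in\Delta_\ell$, write $m_j=(t_j+t_{j+1})/2$.

\emph{Gluing.} Let $(t,(\alpha_j,\omega_j)_j)\in\cY$. The free endpoints
$\alpha_j(1)$ and $\omega_j(0)$ lie in $\Bru_\eta$. By
Lemma~\ref{lemma:cells}(ii), there are unique
$g_0,\ldots,g_{\ell+1}\in\Up^\pm$ with
\begin{equation}
\label{eq:glue}
g_0=I,\qquad g_{j+1}\cdot\omega_j(0)=g_j\cdot\alpha_j(1),
\end{equation}
and they depend continuously on the data. Follow $g_j\cdot\alpha_j$ on
$[t_j,m_j]$ and $g_{j+1}\cdot\omega_j$ on $[m_j,t_{j+1}]$. The pieces match at
$m_j$ by \eqref{eq:glue}, and at $t_j$ because both take the value
$g_j\cdot\dot\rho_j$. The resulting arc starts at $I$ and ends at
$g_{\ell+1}\cdot I$, a diagonal matrix. Its itinerary is $w$, since $\Up^\pm$
preserves each $\Bru_\rho$. This defines a continuous map $\cY\to\cL_n[w]$.

\emph{Cutting.} Let $\Gamma\in\cL_n[w]$ have singular times $t\in\Delta_\ell$,
and put
\[ h_j=h(\Gamma(t_j)),\qquad
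\alpha_j=h_j^{-1}\cdot\Gamma|_{[t_j,m_j]},\qquad
\omega_j=h_{j+1}^{-1}\cdot\Gamma|_{[m_j,t_{j+1}]}. \]
By Lemmas~\ref{lemma:arcs} and~\ref{lemma:local}, this is a continuous map
$\cL_n[w]\to\cY$. The matrices $h_j$ solve \eqref{eq:glue}, so gluing gives back
$\Gamma$.
\end{proof}

In particular $\cL_n[w]$ is connected. It therefore lies in a single
$\cL_n(q_w)$, and the matrices $P_j$ of Lemma~\ref{lemma:local} depend only on
$w$.

\section{Tubular neighborhoods}
\label{sect:collar}

An \emph{open embedding} is a homeomorphism onto an open subset. Consider the
open set
\[ \cC^\circ=\{\Gamma\in\cC\mid\Gamma(1/3)^{-1}\Gamma(2/3)\in\Bru_\eta\}. \]
It contains every arc whose middle third lies in $\Bru_\eta$. Indeed, that third
lies in a single open cell $\Bru_P=\cU_P$, and Lemma~\ref{lemma:positive}(iii)
applies.

\begin{lemma}
\label{lemma:endpoints}
There is an open embedding $\cC^\circ\to\SO\times\SO\times\bH$ of the form
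$\Gamma\mapsto(\Gamma(0),\Gamma(1),\phi(\Gamma))$.
\end{lemma}

\begin{proof}
Let $\cP$ be the space of arcs from $I$ to a signed permutation matrix over
$\eta$. The group $\Up^1$ fixes $I$ and acts simply transitively on each open
cell. Hence $(u,p)\mapsto u\cdot p$ is a homeomorphism from $\Up^1\times\cP$
onto the space of arcs from $I$ to $\Bru_\eta$, which is an open subset of
$\bH$.

Cut $\Gamma\in\cC^\circ$ into thirds. The first third is determined by
$\Gamma(0)$ and its control $\xi$, and the last by $\Gamma(1)$ and its control
$\xi'$. So these data determine $y=\Gamma(1/3)$ and $y'=\Gamma(2/3)$. The middle
third is $y(u\cdot p)$ for a unique $(u,p)\in\Up^1\times\cP$, and $u$ is
determined by $y^{-1}y'$. Thus
$\Gamma\mapsto(\Gamma(0),\Gamma(1),\xi,\xi',p)$ is a homeomorphism onto the
subset of $\SO^2\times\bH^2\times\cP$ given by the open condition
$y^{-1}y'\in\Bru_{p(1)}$.

Finally, $\bH^2\cong\bH\times\RR^m\cong\bH\times\Up^1$. So
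$\bH^2\times\cP\cong\bH\times(\Up^1\times\cP)$ is homeomorphic to an open subset
of $\bH^2\cong\bH$.
\end{proof}

Fix $w=(\sigma_1,\ldots,\sigma_\ell)$. For $1\le j\le\ell$, let
$f_j:\cU_{P_j}\to\RR$ be a transversal coordinate of the form $L_{i+1,i}$, and
let $\Sigma_j=f_j^{-1}(0)$. The remaining coordinates give
\begin{equation}
\label{eq:sigma}
(\Sigma_j,\Bru_{P_j})\cong
\big(\Bru_{P_j}\times\RR^{\inv(\sigma_j)-1},\ \Bru_{P_j}\times\{0\}\big).
\end{equation}
Consider the space of marked curves
\[ \cM=\{(\Gamma,t)\in\cL_n(q_w)\times\Delta_\ell\mid
\Gamma(t_j)\in\Sigma_j\text{ for }1\le j\le\ell\}. \]
The next lemma extends the singular times to a neighborhood of the stratum. The
patching argument is the usual one for extending a section of a sheaf.

\begin{lemma}
\label{lemma:marks}
There are an open set $\cA$, with $\cL_n[w]\subseteq\cA\subseteq\cL_n(q_w)$, and
a continuous map $\tau:\cA\to\Delta_\ell$ whose graph is an open subset of
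$\cM$. A curve $\Gamma\in\cA$ lies in $\cL_n[w]$ if and only if
$\Gamma(\tau_j(\Gamma))\in\Bru_{P_j}$ for all $j$. In that case the
$\tau_j(\Gamma)$ are its singular times.
\end{lemma}

\begin{proof}
For each $\Gamma\in\cL_n[w]$, choose intervals $J_j$ as in
Lemma~\ref{lemma:local}. Choose $r>0$ so that every $\tilde\Gamma$ in the ball
$B(\Gamma,2r)\subset\cL_n(q_w)$ satisfies the conclusions of that lemma, and so
that $f_j\circ\tilde\Gamma$ has opposite signs at the two ends of $J_j$. This is
possible because, by Lemma~\ref{lemma:positive}(i), $f_j$ increases strictly
along every arc in $\cU_{P_j}$. For the same reason $f_j\circ\tilde\Gamma$ has a
unique zero $\tau_j(\tilde\Gamma)$ in $J_j$, which depends continuously on
$\tilde\Gamma$. Over $B(\Gamma,r)$, the graph of $\tau$ is the open subset of
$\cM$ where each $t_j$ is interior to $J_j$. On this ball the last two claims
follow from Lemma~\ref{lemma:local}.

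Let $\cA$ be the union of the balls $B(\Gamma,r)$. We check that the definitions
of $\tau$ agree. Suppose $\tilde\Gamma\in B(\Gamma,r)\cap B(\Gamma',r')$ with
$r'\le r$. Then $\Gamma'\in B(\Gamma,2r)$, so by Lemma~\ref{lemma:local} the
$j$-th singular time of $\Gamma'$ lies in $J_j$, as well as in $J'_j$. Hence
$J_j\cup J'_j$ is an interval, which $\tilde\Gamma$ maps into $\cU_{P_j}$. On it
$f_j\circ\tilde\Gamma$ has only one zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:strata}]
By Proposition~\ref{prop:contract}, only the last sentence remains to be proved.
Let $\cM^\circ\subseteq\cM$ be the open set where all the pieces
$\Gamma|_{[t_j,t_{j+1}]}$ lie in $\cC^\circ$. Apply Lemma~\ref{lemma:endpoints}
to each piece. The conditions that the pieces match, and meet in $\Sigma_j$,
involve only their endpoints, and the outer endpoints $I$ and $P_{\ell+1}$ are
fixed. By Lemma~\ref{lemma:arcs}(iii), we obtain an open embedding
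\begin{gather*}
\cM^\circ\to\Delta_\ell\times\Sigma_1\times\cdots\times\Sigma_\ell
\times\bH^{\ell+1},\\
(\Gamma,t)\mapsto\big(t,\ (\Gamma(t_j))_{1\le j\le\ell},\
(\phi(\Gamma|_{[t_j,t_{j+1}]}))_{0\le j\le\ell}\big).
\end{gather*}
By \eqref{eq:sigma}, the target is $E\times\RR^d$, where $d=\dim(w)$ and
\[ E=\Delta_\ell\times\Bru_{P_1}\times\cdots\times\Bru_{P_\ell}
\times\bH^{\ell+1}\cong\bH. \]
The graph of $\tau$ over $\cL_n[w]$ lies in $\cM^\circ$. After shrinking $\cA$,
the whole graph does. Composing with $\Gamma\mapsto(\Gamma,\tau(\Gamma))$, we
obtain from Lemma~\ref{lemma:marks} an open embedding
\[ \Phi:\cA\to E\times\RR^d,\qquad \Phi^{-1}[E\times\{0\}]=\cL_n[w]. \]
These charts, for all $w$, cover $\cL_n$. So $\cL_n$ is a topological Hilbert
manifold and $\cL_n[w]$ is a submanifold of codimension $d$.

Now let $V$ be any open set with $\cL_n[w]\subseteq V\subseteq\cA$. For
$\Gamma\in\cL_n[w]$, let $r(\Gamma)>0$ be the smaller of $1$ and the distance
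from $\Phi(\Gamma)$ to the complement of $\Phi[V]$ in $\bH\times\RR^d$. The
function $r$ is continuous, so
\[ \psi(\Gamma,x)=\Phi^{-1}\big(\Phi(\Gamma)+(0,r(\Gamma)x)\big),
\qquad x\in\BB^d, \]
is a tubular neighborhood. Note that its image lies in $V$.
\end{proof}

\section{The complex $\cD_n$}
\label{sect:complex}

We use cellular approximation, the fact that a weak homotopy equivalence
$Y\to X$ induces a bijection $[K,Y]\to[K,X]$ for every CW complex $K$, and the
following gluing theorem. All three are in \cite[Chapter~10]{May}.

\begin{fact}
\label{fact:glue}
Let $Y=Y_1\cup Y_2$ and $X=X_1\cup X_2$ be open covers, and let $c:Y\to X$ be
continuous with $c[Y_i]\subseteq X_i$. If $Y_1\to X_1$, $Y_2\to X_2$ and
$Y_1\cap Y_2\to X_1\cap X_2$ are weak homotopy equivalences, then so is $c$.
\end{fact}

Call a partial order $\trianglelefteq$ on $\Word_n$ \emph{adapted} if
$v\vartriangleleft w$ implies $\nu(v)<\nu(w)$, and if $\cL_n[\Ideal]$ is open
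for each of its lower sets $\Ideal$. By Lemma~\ref{lemma:local}, the order in
which $v\vartriangleleft w$ simply means $\nu(v)<\nu(w)$ is adapted.

\begin{prop}
\label{prop:complex}
For any adapted order there are a CW complex $\cD_n$, with one cell of dimension
$\dim(w)$ for each word $w$, and a continuous map $c:\cD_n\to\cL_n$, which
satisfy items (i) and (ii) of Theorem~\ref{theo:dual} for that order.
\end{prop}

\begin{proof}
Each value of $\nu$ is taken by finitely many words. So $\Word_n$ has a well
ordering $<$ in which $\nu(v)<\nu(w)$ implies $v<w$. We build the cells by
induction along $<$. At step $w$ we prove (ii) for the lower sets whose last
element is $w$.

This gives (ii) for every lower set $\Ideal$ whose steps are all complete.
Indeed, $\Ideal$ is the increasing union of the lower sets
$\Ideal_v=\{u\in\Ideal\mid u\le v\}$, $v\in\Ideal$. Every compact subset of
$\cD_n[\Ideal]$ lies in some subcomplex $\cD_n[\Ideal_v]$, and every compact
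subset of $\cL_n[\Ideal]$ lies in some open set $\cL_n[\Ideal_v]$.

Consider step $w$. Put $d=\dim(w)$ and
$\Ideal^\ast=\{v\mid v\vartriangleleft w\}$. Choose $\Gamma_w\in\cL_n[w]$ and a
tubular neighborhood $\psi$ of $\cL_n[w]$ whose image $\cT$ lies in the open set
$\cL_n[\Ideal^\ast\cup\{w\}]$. Set $c_w(x)=\psi(\Gamma_w,x)$ for
$|x|\le\frac12$. This sends the sphere $|x|=\frac12$ into $\cL_n[\Ideal^\ast]$.
By (ii) for $\Ideal^\ast$ and cellular approximation, this map of the sphere is
homotopic in $\cL_n[\Ideal^\ast]$ to $c\circ g$, where $g$ maps $\Ss^{d-1}$ to
the $(d-1)$-skeleton of $\cD_n[\Ideal^\ast]$. Attach the cell $w$ along $g$, and
use the homotopy to define $c_w$ for $\frac12\le|x|\le1$. (If $d=0$, we just add
a vertex.) Then (i) holds for $w$.

Let $\Ideal$ be a lower set with last element $w$, and let
$\Ideal'=\Ideal\smallsetminus\{w\}$. Cover $\cD_n[\Ideal]$ and $\cL_n[\Ideal]$
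by the open sets
\[ Y_1=\cD_n[\Ideal]\smallsetminus\{i_w(0)\},\quad
Y_2=i_w\big[\tfrac12\BB^d\big],\qquad X_1=\cL_n[\Ideal'],\quad X_2=\cT. \]
Since $Y_1$ deformation retracts to $\cD_n[\Ideal']$, the map $Y_1\to X_1$ is a
weak equivalence by induction. The maps $Y_2\to X_2$ and
$Y_1\cap Y_2\to X_1\cap X_2$ are both $x\mapsto(\Gamma_w,x)$:
\[ \tfrac12\BB^d\to\cL_n[w]\times\BB^d,\qquad
\tfrac12\BB^d\smallsetminus\{0\}\to
\cL_n[w]\times(\BB^d\smallsetminus\{0\}). \]
They are homotopy equivalences because $\cL_n[w]$ is contractible.
Fact~\ref{fact:glue} completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:CW}]
Proposition~\ref{prop:complex}, with $\Ideal=\Word_n$, gives a weak homotopy
equivalence $c:\cD_n\to\cL_n$. This is the assertion of \cite{GS}. A separable
metrizable Hilbert manifold, such as $\cL_n$, is an absolute neighborhood
retract \cite{Palais} and so has the homotopy type of a CW complex
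\cite{Milnor}. By Whitehead's theorem, $c$ is a homotopy equivalence.
\end{proof}

\section{The order on words}
\label{sect:poset}

To prove Theorem~\ref{theo:dual}, we show that $\preceq$ is adapted. The main
point is the following form of the frontier condition (compare
\cite[Theorem~3]{GS1}).

\begin{lemma}
\label{lemma:frontier}
If $\Gamma\in\cL_n[w]$, then $\iti(\tilde\Gamma)\preceq w$ for all
$\tilde\Gamma\in\cL_n$ close enough to $\Gamma$.
\end{lemma}

\begin{proof}
For $z=\bQ(PL)\in\Bru_P$, the matrix $u_z=PLP^{-1}\in\Up^1$ acts on the
coordinates of $\cU_P$ as left multiplication by $L$. By \eqref{eq:open}, the
sets
\[ \cU^+_z=u_z\cdot\bQ[P\Pos],\qquad \cU^-_z=u_z\cdot\bQ[P\Neg] \]
are open subsets of $\cU_P\cap\Bru_\eta$. Minors with $\bi\not\ge\bj$ vanish on
$\Lo^1$, so $\Pos$ and $\Neg$ are semigroups by the Cauchy--Binet formula.
Lemma~\ref{lemma:positive}(ii) then gives:
\begin{itemize}
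\item[$(\ast)$] an arc in $\cU_P$ that starts in $\cU^+_z\cup\{z\}$ lies in
$\cU^+_z$ at all later times, and one that ends in $\cU^-_z\cup\{z\}$ lies in
$\cU^-_z$ at all earlier times.
\end{itemize}

Use the notation of Lemma~\ref{lemma:local} and put $z_j=\Gamma(t_j)$. For
$1\le j\le\ell$, the arc $\Gamma|_{J_j}$ runs from $\cU^-_{z_j}$ to
$\cU^+_{z_j}$. So does $\tilde\Gamma|_{J_j}$, if $\tilde\Gamma$ is close to
$\Gamma$. Fix such a $\tilde\Gamma$, satisfying also Lemma~\ref{lemma:local},
and let $v$ be its itinerary. Take any $\Gamma_1\in\cL_n[w]$, with singular
times $t'_j$, and put $y_j=\Gamma_1(t'_j)$ for $0\le j\le\ell+1$. We approximate
$\Gamma_1$ by curves of itinerary $v$.

With $\delta_{P,s}$ as in \eqref{eq:delta}, define
\[ \theta_{j,s}=(u_{y_j}\,\delta_{P_j,s}\,u_{z_j}^{-1})\cdot
\tilde\Gamma|_{J_j},\qquad 1\le j\le\ell. \]
This arc crosses the same cells as $\tilde\Gamma|_{J_j}$, runs in $\cU_{P_j}$
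from $\cU^-_{y_j}$ to $\cU^+_{y_j}$, and shrinks to $y_j$ as $s\to0$. In the
coordinates of $\cU_{P_j}$, its functions $\beta_i$ are $s$ times those of
$\tilde\Gamma|_{J_j}$. By \eqref{eq:gauge}, the ratios $\kappa_i/\beta_i$ stay
between positive constants. So if we traverse $\theta_{j,s}$ during
$[t'_j,t'_j+s]$, the $L^2$ norms of $\kappa_i^{\pm1}$ on that interval are
$O(\sqrt s)$.

Each $\mu_j=\Gamma_1|_{[t'_j,t'_{j+1}]}$ lies in $\cC^\circ$. By
Lemma~\ref{lemma:endpoints}, for small $s$ there are arcs $\mu_{j,s}$ from the
end of $\theta_{j,s}$ to the start of $\theta_{j+1,s}$, with
$\mu_{j,s}\to\mu_j$. Here $\theta_{0,s}$ and $\theta_{\ell+1,s}$ stand for the
points $y_0$ and $y_{\ell+1}$. Traversing the $\mu_{j,s}$ in the remaining time
intervals, we obtain curves in $\cL_n$ that converge to $\Gamma_1$ as $s\to0$.

For small $s$, uniform convergence shows that $\mu_{j,s}$ consists of an initial
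part in $\cU_{P_j}$, a middle part in $\Bru_\eta$ and a final part in
$\cU_{P_{j+1}}$. By $(\ast)$, it contributes no singular times. So these curves
have itinerary $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dual}]
The relation $\preceq$ is clearly reflexive and transitive. If $v\preceq w$ and
$v\ne w$, then $\nu(v)<\nu(w)$ by Lemma~\ref{lemma:local}, since $\cL_n[w]$ is
nonempty. Hence $\preceq$ is a partial order. It is adapted by
Lemma~\ref{lemma:frontier}, and Proposition~\ref{prop:complex} applies.
\end{proof}

\section{Final remarks}
\label{sect:final}

The proof uses no reduced words, no computation in $\Spin_{n+1}$, no theory of
convex curves and no smooth structure on $\cL_n$. The only input from total
positivity is the sign of an iterated integral. Theorems~\ref{theo:strata}
and~\ref{theo:CW} do not even need the continuity of the set of singular times
\cite[Theorem~1]{GS1}, because Lemma~\ref{lemma:local} allows a letter to be
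replaced by the empty word.

The longer route gives further information that we have not tried to recover: a
formula for $q_w$, explicit transversal sections, the attaching maps in
dimensions $1$ and $2$ \cite{GS,GS2}, and the differentiability of the strata in
spaces of more regular curves \cite{GS1}. The homotopy equivalence between
$\cL_n$ and the corresponding space of curves of class $C^n$ is a separate
result \cite[Appendix~B]{GS}, which was not used here.

\end{document}
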